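\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\begin{document}

\title{Locally Toroidal Polytopes of Rank 6\\ and Linear Groups in Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which universal locally toroidal regular polytopes of rank $6$ exist. Monson and Schulte settled the type $\{3,4,3,3,3\}$ by modular reduction. The remaining types, $\{3,3,4,3,3\}$ and $\{4,3,3,4,3\}$, involve two independent toroids, and we treat them using representations in characteristic $2$ with a separate parameter for each toroid. We also prove the finiteness conjecture of McMullen and Schulte for the type $\{3,4,3,3,3\}$ in all but two cases, and obtain partial results on finiteness for the other types.
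\end{abstract}

\section{Introduction}

Two regular polytopes which fit together locally need not be the facet and vertex-figure of any polytope. When they are, the universal such polytope may be finite or infinite. Gr\"unbaum's problem on locally toroidal polytopes asks which of these things happens when the pieces are toroids or spheres. In the highest possible rank, $6$, the candidates are, up to duality,
\begin{align*}
\mathcal{G}_{\bs}&=\{\,\{3,4,3,3\}_{\bs}\,,\,\{4,3,3,3\}\,\},\\
\mathcal{H}_{\bs,\bt}&=\{\,\{3,3,4,3\}_{\bs}\,,\,\{3,4,3,3\}_{\bt}\,\},\\
\mathcal{K}_{\bs,\bt}&=\{\,\{4,3,3,4\}_{\bs}\,,\,\{3,3,4,3\}_{\bt}\,\}
\end{align*}
(see \cite[12C--E]{arp} and \cite[Problem 18]{sw}).

Monson and Schulte \cite{ms} proved that $\mathcal{G}_{\bs}$ always exists, by reducing a crystallographic Coxeter group modulo an integer $d$. Their method also yields some polytopes of the other two types, but both type vectors are then tied to $d$. The existence questions in Conjectures 12D3 and 12E3 of \cite{arp} therefore stayed open. Later Pasechnik \cite{pas} found that $\mathcal{H}_{(2,2,0,0),(3,0,0,0)}$ exists and is finite, and obtained further examples by mixing. He also showed that only two of the polytopes $\mathcal{H}_{(2,0,0,0),\bt}$ exist.

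Here we solve the existence problem for all type vectors. For $\mathcal{H}_{\bs,\bt}$, Pasechnik's obstruction is the only one (Theorem~\ref{thmH}). For $\mathcal{K}_{\bs,\bt}$ there are three infinite families of exceptions and two sporadic ones (Theorem~\ref{thmK}). Whenever the universal polytope exists, we find a finite polytope with the same facets and vertex-figures.

Our results on finiteness are less complete. McMullen and Schulte conjectured that $\mathcal{G}_{\bs}$ is finite only for $\bs=(2,0,0,0)$, $(2,2,0,0)$ and $(3,0,0,0)$. We prove that it is infinite for every other $\bs$, except possibly $(4,0,0,0)$ and $(3,3,0,0)$, which we cannot decide (Theorem~\ref{thminf}). We also find all the finite polytopes $\mathcal{K}_{\bs,(2,0,0,0)}$ (Theorem~\ref{thmfin}).

In Section~\ref{secuniv} we restate the problem in terms of lattices. The representations are built in Section~\ref{secstar} and specialized in Section~\ref{secpairs}. After a criterion for the intersection condition (Lemma~\ref{inter}), the theorems are proved in Section~\ref{secmain}.

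\section{Universal polytopes and their lattices}\label{secuniv}

We refer to \cite{arp} for regular polytopes and string C-groups. In $\mathbb{R}^4$ let
\[
Z=\mathbb{Z}^4,\qquad Q=\{v\in Z:\textstyle\sum v_i\mbox{ even}\},\qquad
P=Z\cup\left(Z+\tfrac12(1,1,1,1)\right).
\]
The $24$ \emph{roots} $\pm e_i\pm e_j$ of $Q$ fall into three classes modulo $2P$, called \emph{frames}. Each frame consists of four mutually orthogonal pairs $\pm\alpha$.

The regular toroids of rank $5$ correspond to invariant sublattices of the translation group $T$ of a Euclidean group \cite[6D--E]{arp}. For $[4,3,3,4]$ we have $T=Z$. The non-zero invariant sublattices are $nZ$, $nQ$ and $2nP$, with type vectors $(n,0,0,0)$, $(n,n,0,0)$ and $(n,n,n,n)$. For $[3,3,4,3]$ or its dual we may take either $T=P$, $T'=Q$, or the similar pair $T=Q$, $T'=2P$. The invariant sublattices are $nT$ and $nT'$, with type vectors $(n,0,0,0)$ and $(n,n,0,0)$. We denote these two lattices simply by their \emph{norms} $n^2$ and $2n^2$. Inclusion is then reverse divisibility, and intersection is least common multiple. In all cases we obtain a toroid when $n\ge2$.

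\begin{LEM}\label{point}
If a normal subgroup $N$ of one of these Euclidean groups is not contained in $T$, then $N$ contains a point reflection, and $N\supseteq 2T$.
\end{LEM}

\pf Every non-trivial normal subgroup of the point group $B_4$ or $F_4$ contains $-1$. The commutators of a point reflection with $T$ fill out $2T$. \epf

Let $W=\la r_0,\ldots,r_5\ra$ be one of
\[ G=[3,4,3,3,3],\qquad H=[3,3,4,3,3],\qquad K=[4,3,3,4,3]. \]
Put $A=\la r_0,\ldots,r_4\ra$ and $B=\la r_1,\ldots,r_5\ra$, with translation groups $T_A$ and $T_B$. For invariant lattices $L\subseteq T_A$ and $M\subseteq T_B$, let $W(L,M)$ be the quotient of $W$ by the normal closure of $L\cup M$. (For $G$, where $B$ is finite, we write $G(L)$.) The universal polytope exists if and only if some quotient of $W(L,M)$ is a string C-group in which $A/L$ and $B/M$ embed, and its group is then $W(L,M)$ \cite[4A]{arp}. Given the two embeddings, the intersection condition reduces by \cite[2E16(a)]{arp} to
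\begin{equation}\label{ic}
(A/L)\cap(B/M)=\la r_1,\ldots,r_4\ra .
\end{equation}

Call the pair $(L,M)$ \emph{closed} if some homomorphism from $W$ to a finite group has a kernel which meets $T_A$ in $L$ and $T_B$ in $M$. By taking the product of two homomorphisms (their \emph{mix} \cite[7A]{arp}), we see that the componentwise intersection of two closed pairs is closed.

\hd{Remark}. We shall freely use homomorphisms to finite or linear groups which are defined only on a subgroup of finite index in $W(L,M)$. Any finite set of elements outside the kernel of such a map survives in some finite quotient of $W(L,M)$. Indeed, finitely generated linear groups are residually finite, and we may pass to normal cores.

\section{The star group in characteristic 2}\label{secstar}

Let $S$ be the Coxeter group generated by involutions $c,a_1,\ldots,a_5$, where the $a_i$ commute and $(ca_i)^3=1$. The symmetric group $\Sigma_5$ acts on $S$ by permuting subscripts. The subgroup $E_m=\la c,a_i: i\ne m\ra$ is Euclidean of type $\widetilde{D}_4$, with translation group $Q_m\simeq Q$. Put
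\[ z_m=\prod_{i\ne m}a_i,\qquad t_m=(cz_m)^2 .\]
The mirrors of $c$ and $z_mcz_m$ are parallel and consecutive. So $t_m$ is the translation by a root, and its conjugates in $E_m$ generate $Q_m$.

The group $E_m\rtimes\Sigma_4\simeq[3,4,3,3]$ has translation group $P_m\simeq P$, and $P_m/Q_m$ projects isomorphically onto the normal four-group of $\Sigma_4$. Let $Z_5\simeq Z$ be the preimage in $P_5$ of $\la(12)(34)\ra$. Comparing presentations gives the standard identifications in the following table.

\begin{center}
\begin{tabular}{l|l|c|c}
The group $W$ & $r_0,\ldots,r_5$ & $T_A$ & $T_B$\\ \hline\hline
$G=S\rtimes\Sigma_5$ & $c,\,a_1,\,(12),\,(23),\,(34),\,(45)$ & $P_5$ & ---\\
$H=S\rtimes\Sigma_4$ & $a_5,\,c,\,a_1,\,(12),\,(23),\,(34)$ & $Q_4$ & $P_5$\\
$K=S\rtimes(\Sigma_2\times\Sigma_3)$ & $(12),\,a_1,\,c,\,a_3,\,(34),\,(45)$ & $Z_5$ & $Q_2$
\end{tabular}
\end{center}

Now let $U$ be a module over a commutative ring $R$ of characteristic $2$. Suppose that endomorphisms $p_{ij}=p_{ji}$ of $U$ are given, for distinct $i,j\in\{1,\ldots,5\}$, such that
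\begin{equation}\label{pp}
p_{ij}\,p_{ik}=0\qquad\mbox{for all } j,k\neq i \mbox{ (including $j=k$).}
\end{equation}
Let $\mathcal{A}=R[N_1,\ldots,N_5]/(N_1^2,\ldots,N_5^2)$. Define a linear map $h:\mathcal{A}\to\mathrm{End}(U)$ by
\[ h(1)=0,\qquad h(N_i)=1,\qquad h(N_iN_j)=p_{ij}, \]
with $h=0$ on monomials of higher degree. Define $\phi:\mathcal{A}\otimes U\to U$ by $\phi(a\otimes u)=h(a)u$, and put
\[ V=(\mathcal{A}\otimes U)/\{v:\phi(\mathcal{A}v)=0\}. \]
Then $\phi$ is defined on $V$. Let $\iota:U\to V$ send $u$ to $1\otimes u$, so that $\phi a\iota=h(a)$. In particular, $\iota$ is injective and $\phi$ is surjective. Finally put
\[ N_c=\iota\phi,\qquad g_m=\sum_{i<j;\ i,j\ne m}p_{ij}, \]
and define $f_n\in\mathbb{F}_2[Y]$ by $f_n(q+q^{-1})=q^{n-1}+q^{n-3}+\cdots+q^{1-n}$.

\begin{LEM}\label{rep}
The assignments $c\mapsto1+N_c$ and $a_i\mapsto1+N_i$ define an action of $S$ on $V$. We have $V=\iota U+\sum_iN_i\iota U$, and
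\[ (t_m^n-1)V\subseteq \iota f_n(g_m)U+z_m\iota f_n(g_m)U .\]
If a subgroup $\Sigma\le\Sigma_5$ acts on $U$ and permutes the $p_{ij}$ accordingly, then the action extends to $S\rtimes\Sigma$.
\end{LEM}

\pf Clearly $N_c^2=0$ and $N_cN_iN_c=N_c$. By (\ref{pp}) the map $a\mapsto h(N_ia)$ is a ring homomorphism. Thus $h(aN_i)h(N_ib)=h(aN_ib)$, which says that
\begin{equation}\label{tl}
N_iN_cN_i=N_i
\end{equation}
on $V$. Hence $ca_ic$ and $a_ica_i$ both act as $1+N_c+N_i+N_cN_i+N_iN_c$, and $S$ acts. By (\ref{tl}) we have $N_iV=N_i\iota U$, which gives the spanning statement. The extension to $\Sigma$ is immediate.

Dropping the subscript $m$, we have $\phi z\iota=g$. The image of $t-1$ lies in $\iota U+z\iota U$, and
\[ cz(\iota u+z\iota u')=\iota(gu+u')+z\iota u. \]
So on this submodule $cz$ acts through the matrix $J=\left(\begin{smallmatrix}g&1\\1&0\end{smallmatrix}\right)$. Since $J+J^{-1}=g$, we get $1+J^2+\cdots+J^{2n-2}=J^{n-1}f_n(g)$, as required. \epf

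The relations among the $N$'s are those of a generalized Temperley--Lieb algebra (see \cite{fan}). The next three lemmas are stated for $m=5$, with $z=z_5$, $t=t_5$ and $g=g_5$. They apply to any $m$ after renumbering. The first two will show that certain translations survive.

\begin{LEM}\label{eig}
Let $R$ be a field. Suppose that $u\ne0$, that $p_{12}u=p_{34}u=0$, and that $gu=(q+q^{-1})u$ with $q\ne1$. Then for each $j\ge1$, both $jQ_5$ and $2jP_5$ contain an element with eigenvalue $q^{2j}$ on $V$.
\end{LEM}

\pf Applying $\phi$ shows that $\iota u$ and $z\iota u$ are independent. On their span, $t$ acts as $J^2$, with eigenvalues $q^{\pm2}$. Let $b=a_1a_2$. As $\phi b\iota u=p_{12}u=0$ and $\phi bz\iota u=p_{34}u=0$, both $bcb$ and $bzczb$ fix this span pointwise. So does their product $t'=btb$. Now $t$ and $t'$ are translations by orthogonal roots, so $tt'\in2P_5$. Take $t^j$ and $(tt')^j$. \epf

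\begin{LEM}\label{four}
Let $\mathfrak{a}$ be an ideal of $R$ with $g^2U\subseteq\mathfrak{a}U$. If $4P_5$ acts trivially on $V/\mathfrak{a}V$, then on $U/\mathfrak{a}U$ we have
\begin{equation}\label{test}
p_{12}\,g\,(p_{35}+p_{45})=(p_{13}+p_{14})\,g\,(p_{15}+p_{25}).
\end{equation}
\end{LEM}

\pf We work modulo $\mathfrak{a}$. Expanding $t=(1+N_c)(1+zN_cz)$ gives $t^2-1=\iota g\phi z+z\iota g\phi$. Put $d_1=p_{12}+p_{13}+p_{14}$ and $d_5=\sum_ip_{i5}$. Then
\[ \phi N_1(t^2-1)N_5\iota=g(1+d_5)+(1+d_1)g=gd_5+d_1g .\]
With $b,t'$ as above, $t^2t'^{-2}\in4P_5$, so $t^2$ commutes with $b$. Also $\phi N_1b=(1+p_{12})\phi N_1$ and $bN_5\iota=N_5\iota(1+p_{15}+p_{25})$. Hence
\[ p_{12}(gd_5+d_1g)=(gd_5+d_1g)(p_{15}+p_{25}), \]
which reduces to (\ref{test}) by (\ref{pp}). \epf

The third lemma deals with translations outside $S$. Let $s\ge3$ be odd, let $R$ be a field containing an element $\zeta$ of order $s$, and put $\kappa=\zeta+\zeta^{-1}$. Suppose that $U$ has a basis of six vectors $v_{ij}=v_{ji}$ ($i,j\le4$). Give it the form for which $\la v_{ij},v_{kl}\ra$ is $\kappa$ for disjoint pairs and $0$ otherwise, and suppose that $p_{ij}=\la v_{ij},\cdot\,\ra v_{ij}$ for $i,j\le4$. For every $u\in U$ there are then $u_1,\ldots,u_4\in U$ with
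\begin{equation}\label{uj}
\sum_ju_j=u,\qquad p_{i5}u=\sum_{j\ne i}\la v_{ij},u_j\ra v_{ij}\quad(i\le4).
\end{equation}
Indeed, by (\ref{pp}) the vector $p_{i5}u$ lies in the totally isotropic span $U_i$ of the three $v_{ij}$. So the second condition can be met. It is unaffected by changing $u_j$ modulo $U_j$, and $\sum U_j=U$.

\begin{LEM}\label{twist}
In this setting, suppose that $\pi=(12)(34)$ acts on $U$ as in Lemma~\ref{rep}, and that it fixes $\sum_jp_{j5}u_j$ whenever \mbox{\rm(\ref{uj})} holds. Then $sZ_5$ acts trivially on $V$.
\end{LEM}

\pf Here $g^2=\kappa^2$, and $f_s$ is a polynomial in $Y^2$ which vanishes at $\kappa$. So $sQ_5$ acts trivially. Let $\tau\in sZ_5\setminus sQ_5$. Then $\tau\in E_5\pi$. Modulo $sQ_5$, it has square $1$ and centralizes $E_5$.

Therefore $\tau$ preserves $\iota U=N_cV$. There it commutes with each $p_{ij}$ ($i,j\le4$), this being the restriction of $N_cN_iN_j$. These six operators generate the product of three $2\times2$ matrix algebras, one for each pair of complementary basis vectors. Thus $\tau$ is scalar on each of three planes. In characteristic $2$ these scalars must be $1$. So $\tau$ fixes $\iota U$, and hence $N_j\iota U$ for $j\le4$.

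It remains to show that $\tau$ fixes $\eta=N_5\iota u+\sum_jN_j\iota u_j$. By (\ref{tl}) and (\ref{uj}) we have $\phi\eta=0$ and $N_i\eta=0$ for $i\le4$, so $E_5$ fixes $\eta$. Moreover $\phi N_5\eta=\sum_jp_{j5}u_j$ is fixed by $\pi$. Hence $\phi\mathcal{A}(\pi\eta-\eta)=0$, and $\pi$ fixes $\eta$ too. \epf

\section{Quotients with two independent parameters}\label{secpairs}

We first record an obstruction which is due to Pasechnik \cite[Theorem 2]{pas}, with a short proof.

\begin{LEM}\label{collapse}
If a homomorphism of $H$ kills $2T_B$, then it kills $2T_A'$.
\end{LEM}

\pf Take $T_A=Q$. The central involution $w$ of $\la r_1,\ldots,r_4\ra$ is central in $B/2T_B$. So in the image, $r_5$ commutes with $(r_0w)^2$ and with its conjugates under $\la r_1,r_2,r_3\ra$. These are the translations by $2(e_1\pm e_j)$, $j>1$, which generate $2Q$. As $r_4$ normalizes $2Q$ and $r_4=r_5(r_4r_5r_4)r_5$, it too centralizes $2Q$ in the image. Hence $(1-r_4)2Q$ is killed, and its conjugates generate $4P=2T_A'$. \epf

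\begin{THM}\label{pairs}
Let $s\ge3$ be odd. The following pairs are closed:

{\rm(a)} $(n^2,s^2)$ for $H$, when $n\ge3$;

{\rm(b)} $(s^2,2n^2)$ for $H$, when $n\ge2$ is even;

{\rm(c)} $(sZ,n^2)$ for $K$, when $n\ge3$.
\end{THM}

\pf Let $k$ be a finite field of characteristic $2$ containing $\zeta$ and $\kappa$ as above. Let $R=k[Y]\subset k[q^{\pm1}]$, with $Y=q+q^{-1}$. In the three cases let $I$ be $\{5\}$, $\{1,2,3,4\}$ and $\{3,4,5\}$, respectively. Put $Y_m=\kappa$ for $m\in I$, and $Y_m=Y$ otherwise.

On the free $R$-module with basis $v_{ij}=v_{ji}$ ($1\le i<j\le5$), define a form by
\[ \la v_{ij},v_{kl}\ra=Y_m\quad\mbox{if }\{i,j,k,l,m\}=\{1,\ldots,5\}, \]
all other products being $0$. Let $U$ be the quotient by the radical, and put $p_{ij}=\la v_{ij},\cdot\,\ra v_{ij}$. Then (\ref{pp}) holds, and $W$ acts on $V$. The module $V$ is free of finite rank, since it embeds in $U^{32}$, and its construction commutes with extension of scalars to $k(q)$.

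The key point is that
\begin{equation}\label{cut}
\sum_{j\ne i}Y_jv_{ij}=0
\end{equation}
in $U$. For instance, when $i=1$ the product of this sum with $v_{23}$ is $Y_4Y_5+Y_5Y_4=0$. Now $g_5v_{12}=Y_5v_{34}$ and $g_5v_{15}=Y_4v_{23}+Y_3v_{24}+Y_2v_{34}$. So (\ref{cut}) gives $g_5^2=Y_5^2$, and in the same way
\[ g_m^2=Y_m^2\qquad(1\le m\le5).\]

For $m\in I$ it follows from Lemma~\ref{rep} that $sQ_m$ acts trivially. In cases (a) and (c) we apply Lemma~\ref{twist} over $k(q)$. Put $w_j=Y_jv_{j5}$, so that $\sum w_j=0$. From (\ref{uj}) and (\ref{cut}) we obtain in turn
\[ \la v_{ij},u_j\ra=\kappa^{-1}Y_j\la v_{i5},u\ra,\qquad
\la v_{j5},u_j\ra=\kappa^{-2}Y_j\la w_j,u\ra . \]
Thus $\kappa^2\sum_jp_{j5}u_j=\sum_j\la w_j,u\ra w_j$. Under $\pi$ this vector changes by
\[ \la w_1+w_2,u\ra(w_1+w_2)+\la w_3+w_4,u\ra(w_3+w_4)=0 .\]
Hence $sZ_5$ acts trivially. In case (a), so does $sP_5$, by symmetry.

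\hd{The case $n\ge3$}. Let $f=f_n$ for odd $n$ and $f=f_n/Y$ for even $n$. This is a non-constant polynomial in $Y^2$. Up to a unit of $k[q^{\pm1}]$, it equals $(q^n-1)^2/(q-1)^2$ or $(q^n-1)^2/(q-1)^4$, respectively. By Lemma~\ref{rep}, $nQ_m$ acts trivially on the finite module $V/fV$ for $m\notin I$. We must show that no larger lattices do.

Suppose that an element acts trivially on $V/fV$ and has an eigenvalue $\mu\in k[q^{\pm1}]$. Then $(\mu-1)/f$ is integral over $R$, so $f$ divides $\mu-1$ in $k[q^{\pm1}]$. Lemma~\ref{eig} applies to every $m$; for $m=5$ take $u=v_{13}+v_{24}$.

For $m\in I$, it follows that $jQ_m$ can act trivially only if $\zeta^{2j}=1$, that is, $s\mid j$. For $m\notin I$, a lattice larger than the one asserted contains either $(n/p)Q_m$ for an odd prime $p\mid n$, or $nP_m$ with $n$ even. The first is excluded because $f$ does not divide $q^{2n/p}-1$. The second requires $f\mid q^n-1$, and so $n=4$.

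\hd{The case $n=4$}. In (b) and (c), renumber so that $Y_5=Y$ and $Y_2=Y_3=\kappa$, and use Lemma~\ref{four} with $\mathfrak{a}=(f)=(Y^2)$. The left side of (\ref{test}) is zero. The right side sends $v_{34}$ to $YY_2(Y_3v_{13}+Y_4v_{14})$, whose product with $v_{45}$ is $\kappa^3Y\notin\mathfrak{a}$. So $4P_5$ acts non-trivially.

For (a) we use a different module. Take $R=k$ and $U$ as in Lemma~\ref{twist}, with
\begin{align*}
p_{15}&=\la v_{14},\cdot\,\ra v_{12}, & p_{25}&=\la v_{23},\cdot\,\ra v_{12},\\
p_{35}&=\la v_{23},\cdot\,\ra v_{34}, & p_{45}&=\la v_{14},\cdot\,\ra v_{34}.
\end{align*}
Then (\ref{pp}) holds, and the normal four-group of $\Sigma_4$ acts. No $p_{i5}u$ involves $v_{14}$ or $v_{23}$, so (\ref{uj}) forces every $p_{j5}u_j=0$. Lemma~\ref{twist}, applied to each double transposition, shows that $sP_5$ acts trivially. By Lemma~\ref{eig} no larger invariant lattice does.

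The operator $\kappa^{-1}g_4$ acts by
\[ v_{14}\mapsto v_{23}+v_{34}+v_{12},\quad v_{23},v_{34}\mapsto v_{12},\quad v_{24}\mapsto v_{13},\quad v_{12},v_{13}\mapsto0 .\]
So $g_4^2=0$, and $4Q_m$ acts trivially for all $m\le4$. After interchanging the subscripts $4$ and $5$, the two sides of (\ref{test}) send $v_{23}$ to $0$ and to $\kappa^3v_{12}$. Hence $4P_4$ acts non-trivially.

\hd{The case $n=2$ of (b)}. Repeat the first construction with $R=k$ and $Y=0$. As before, the kernel meets $Q_4$ in $sQ_4$. Put $w=\sum_{i<j\le4}v_{ij}$. By (\ref{cut}), $g_5=\la w,\cdot\,\ra w$, and $w$ is annihilated by $\sum_ip_{i5}$ and by each $p_{ij}$ with $i,j\le4$.

For every $a\in\mathcal{A}$, the operator $h(az_5)-h(a)$ is a combination of these self-adjoint operators. Hence $z_5\iota g_5=\iota g_5$ and $g_5\phi z_5=g_5\phi$. It follows that $N_c$ commutes with $z_5N_cz_5$, so that $t_5^2=1$. Thus the kernel in $P_5$ has norm dividing $8$. By Lemma~\ref{collapse} this norm cannot divide $4$. \epf

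\noindent\textbf{Remark}. The pair $(9,8)$ is the one found by Pasechnik, who realized it with explicit $24\times24$ matrices over $\mathbb{F}_2$ \cite[\S4]{pas}.

\section{The intersection condition}

Only the prime $2$ can obstruct (\ref{ic}). The following lemma extends \cite[12D4]{arp}, where one parameter is an odd prime; compare also the argument in \cite[\S5]{pas}.

\begin{LEM}\label{inter}
Let $W$ be $H$ or $K$, and let $\Gamma$ be a quotient of $W(L,M)$ in which $A/L$ and $B/M$ embed. Then
\[ (A/L)\cap(B/M)=D\rtimes\la r_1,\ldots,r_4\ra \]
for an invariant $2$-subgroup $D$ of $T_A/L$. If a lattice $L_1\supset L$ is killed in some quotient of $\Gamma$ in which $B/M$ still embeds, then $D\cap(L_1/L)$ is trivial.
\end{LEM}

\pf Since $\la r_1,\ldots,r_4\ra$ is the point group of $A$, the intersection has this form for some invariant $D$. Its image in the point group of $B$ is $B_4$ or $F_4$, which has no non-trivial normal subgroup of odd order. So the odd part of $D$ lies in $T_B/M$.

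Suppose that an odd prime $p$ divides $|D|$. By irreducibility, $D$ contains the whole subgroup $\mathbb{Z}_p^4$ of $T_A/L$, which must then be the corresponding subgroup of $T_B/M$. This subgroup is therefore normal in $\Gamma$. On it $r_0$ acts as a reflection, while $\la r_2,\ldots,r_5\ra$, which is $B_4$ or $F_4$, acts irreducibly. This is impossible, since the two actions commute. The last assertion holds because $D\subseteq B/M$. \epf

\section{Locally toroidal polytopes of rank 6}\label{secmain}

Throughout, $L$ and $M$ are the lattices with type vectors $\bs$ and $\bt$, and the non-zero entries of these vectors are at least $2$.

\subsection{The group $[3,3,4,3,3]$}

\begin{THM}\label{thmH}
The universal polytope $\mathcal{H}_{\bs,\bt}$ fails to exist precisely when one of $\bs,\bt$ is $(2,0,0,0)$ and the other is neither $(2,0,0,0)$ nor $(2,2,0,0)$. When it exists, it covers a finite regular polytope with the same facets and vertex-figures.
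\end{THM}

\pf Non-existence is Lemma~\ref{collapse}. For the norms $(4,4)$, $(4,8)$ and $(8,8)$ the universal polytopes are known to exist and to be finite (\cite[12D]{arp}, \cite[Table 1]{pas}). So let $L,M\ge8$. We first show that $(L,M)$ is closed.

Killing $r_3,r_4,r_5$ maps $H$ onto $\Sigma_4$. It maps $T_A$ onto the four-group and kills $T_B$, so $(2,1)$ is closed. With Theorem~\ref{pairs}(a),(b) and duality, this shows that $(L,s^2)$ and $(s^2,L)$ are closed for all $L\ge8$ and all odd $s\ge3$.

Next suppose that $4\mid L$. The retraction $S\to E_1$ sending $a_1$ to $a_2$ maps $E_1$ and $E_2$ isomorphically. For $m\ge3$ it sends $z_m$ to a product of two $a_i$'s. Since $(ca_ia_j)^4=1$, it kills $2Q_m$. Composing with $E_1\to E_1/L$, we get a closed pair $(L,M_1)$ with $M_1\mid8$.

It follows that there is always a closed pair $(L,M_1)$ with $M_1\mid M$. If $M$ is not a power of $2$, take its odd part. Otherwise $8\mid M$. We then use the retraction if $4\mid L$, and $(s^2,8)$, mixed with $(2,1)$ if necessary, if $L$ is $s^2$ or $2s^2$ with $s$ odd. Mixing with the dual statement shows that $(L,M)$ is closed.

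Let $\Gamma$ be a corresponding finite quotient. By Lemma~\ref{point} both toroid groups embed in it. By duality we may assume $L>8$. If $L$ is odd, then $D$ is trivial in Lemma~\ref{inter}. If $L$ is even, then $L/2\ge8$, and we replace $\Gamma$ by its mix with a quotient for $(L/2,M)$. Every non-trivial invariant $2$-subgroup of $T_A/L$ contains the image of the lattice of norm $L/2$. So again $D$ is trivial. \epf

\subsection{The group $[4,3,3,4,3]$}

\begin{THM}\label{thmK}
The universal polytope $\mathcal{K}_{\bs,\bt}$ fails to exist precisely in the following cases:

{\rm(i)} $\bs=(2,0,0,0)$, and $\bt=(t,0,0,0)$ with $t$ odd;

{\rm(ii)} $\bs=(2,2,0,0)$, and $\bt=(t,0,0,0)$ or $(t,t,0,0)$ with $t$ odd;

{\rm(iii)} $\bs=(s,0,0,0)$ with $s$ odd, and $\bt=(2,0,0,0)$;

{\rm(iv)} $\bs=(3,3,0,0)$ or $(3,3,3,3)$, and $\bt=(2,0,0,0)$.

\noindent When it exists, it covers a finite regular polytope with the same facets and vertex-figures.
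\end{THM}

\pf We describe $K$ as in the twisting constructions of \cite[Ch.~8]{arp}. Let $B$ act on the tessellation $\{3,3,4,3\}$ with vertex set $P$, so that now $T_B=P$. Edges have length $1$. The four \emph{diagonals} $\{v_i,v_i'\}$ of each cross-polytope are translates of the roots of a frame, and they lie in the four different cosets of $Q$.

The $B$-conjugates of $r_0$ are involutions $x_v$, $v\in P$. We have $K=\la x_v\ra\rtimes B$, the defining relations among the $x_v$ being that they commute along edges. For the base cross-polytope, $x_{v_i}x_{v_i'}$ is the translation $2e_i\in T_A=Z$. In $K(L,M)$ the element $x_v$ depends only on $v$ modulo $M$. Let $s$ be the first entry of $\bs$.

\hd{(a) The case $s=2n$}. Here $K(L,M)=X\rtimes(B/M)$. The group $X$ is generated by involutions $x_v$, $v\in P/M$, which commute along edges and satisfy, for each cross-polytope,
\[ \prod_i(x_{v_i}x_{v_i'})^{\lambda_i}=1\qquad(2\lambda\in L). \]
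The retraction onto $B/M$ maps $A$ onto $\la r_1,\ldots,r_4\ra$. So $B/M$ embeds and (\ref{ic}) holds in any quotient that has been mixed with this retraction. We need only decide whether $A/L$ embeds. Any element of $A$ which is killed lies in the group generated by the eight $x_{v_i},x_{v_i'}$.

Suppose $n\ge2$. As $M$ contains no vector of squared length $1$, $2$, $3$ or $5$, edges and diagonals remain non-degenerate and distinct from each other modulo $M$. For $L=2nZ$, the group $X$ is thus a Coxeter group in which each cross-polytope generates a product of four dihedral groups of order $2n$. This settles $L=2nZ$, and shows in the other two cases that only elements of $2nZ$ can be killed.

For any function $\epsilon$ from the diagonals modulo $M$ to $\{\pm1\}$, there are involutory matrices $x_v$ which commute along edges and satisfy $(x_vx_{v'})^n=\epsilon(v,v')$ on diagonals. For $n=2$ this just prescribes commutation signs, as in a twisted group algebra. For $n\ge3$, take a real quadratic space with a basis of unit vectors $b_v$. Let $b_v\cdot b_{v'}$ be $\cos(\pi/n)$ on diagonals with $\epsilon=-1$, be $\cos(2\pi/n)$ on the other diagonals, and be $0$ otherwise. In the Clifford algebra, $(b_vb_{v'})^n=\epsilon(v,v')$. Put $x_v=b_v\otimes b_v^+$, where $b_v^+$ is defined in the same way from $\epsilon\equiv1$.

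For $L=2nQ$ take $\epsilon\equiv-1$. For $L=4nP$ we need $\epsilon$ to have product $1$ on every cross-polytope and to be non-constant on one. If $M\ne4$, non-parallel roots are incongruent modulo $M$, and we let $\epsilon=-1$ just on the diagonals parallel to $e_1\pm e_2$. If $M=4$, we let $\epsilon=-1$ just on the diagonals contained in $Z$.

Now suppose $n=1$, and write $v=(\nu_1,\ldots,\nu_4)$.

Let $L=2Z$. If $M$ is odd, then $x_v$ has all periods in $Q+M=P$. So $r_0$ commutes with $r_1$, which gives (i). If $M$ is even, send $x_v$ to $-1$ for $v\in Q$ and to $1$ otherwise. The relevant point reflections go to $-1$, so $A/L$ embeds by Lemma~\ref{point}.

Let $L=4P$. We need signs $x_v$ such that the four products $x_{v_i}x_{v_i'}$ always multiply to $1$ but are not always equal. If $M\ne4$, then $\{2\nu_1:v\in M\}=d\mathbb{Z}$ with $d\ge3$, and we take $x_v=-1$ just when $d\mid2\nu_1$. This works because on the diagonals of a cross-polytope, $2\nu_1$ takes the values $\{j-1,j+1\}$ twice and $\{j,j\}$ twice, for some $j$. If $M=4$, take $x_v=(-1)^{\nu_1+\nu_2}$ on $Z$ and $x_v=1$ elsewhere.

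Let $L=2Q$. If $4\mid M$, take $x_v=(-1)^{\nu_1+\nu_2}$ for all $v$. The four products are then always equal, and are sometimes $-1$, as required. For the converse, note that in $X$ the generators at the corners of a unit square commute and have product $1$. So the element $x_vx_{v+\omega}$ attached to an edge is unchanged when the edge is translated by a unit vector of $P$ orthogonal to $\omega$. Let $\omega_1,\ldots,\omega_4$ be the orthogonal vectors
\[ \tfrac12(1,1,1,1),\quad\tfrac12(1,1,-1,-1),\quad\tfrac12(1,-1,1,-1),\quad\tfrac12(1,-1,-1,1), \]
with sum $2e_1$. Telescoping gives $x_0x_{2e_1}=\prod_ix_0x_{\omega_i}=\prod_ix_{\omega_i}$. But
\[ x_{\omega_1}x_{\omega_2}=x_{\omega_1-e_2}x_{\omega_2-e_2}=x_{\omega_3}x_{\omega_4}, \]
so $x_0=x_{2e_1}$. Thus $x_v$ has all periods in $2P+M$. If $4\nmid M$, this lattice contains $Q$, so that $2Z$ is killed. This gives (ii).

\hd{(b) The case $s$ odd, $M\ne4$}. We claim that $(sZ,M)$ is closed. For $M=n^2$ this is Theorem~\ref{pairs}(c). For $M=2n^2$ we use modular reduction.

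Take the free $\mathbb{Z}[2\cos(\pi/s)]$-module with basis $b_0,b_i,b_i'$ ($1\le i\le4$), each of square $2$. Let $b_0\cdot b_i=-1$ and $b_i\cdot b_i'=-2\cos(\pi/s)$, with all other products $0$. Let $r_1,r_2,r_3$ act as $(12),(23),(34)$ on subscripts, and let $r_0,r_4,r_5$ be the reflections with roots $b_1',b_4,b_0$. This represents $K$. The translation $e_1\in Z$ acts as the product of the reflections in $b_1'$ and $b_1$, which has order $s$. By Minkowski's lemma this odd order persists modulo $n$.

Put $\delta=2b_0+\sum b_i$. The lattice $T_B'$ is identified with the integral span of $b_0,b_2,b_3,b_4$, and $\lambda\in T_B'$ acts by
\[ v\mapsto v+(v\cdot\delta)\lambda-\left(v\cdot\lambda+\tfrac12(\lambda\cdot\lambda)(v\cdot\delta)\right)\delta .\]
Since $b_1'\cdot\delta=-2\cos(\pi/s)$ is a unit, this is trivial modulo $n$ exactly when $\lambda\in nT_B'$. Elements of $T_B\setminus T_B'$ permute the $b_i'$ non-trivially modulo the other basis vectors. This proves the claim.

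Lemmas~\ref{point} and \ref{inter} now settle $L=sZ$. For $L=sQ$, mix with the character of $K$ which is $-1$ on $r_0$ and trivial on $B$. It has kernel $Q$ on $Z$, and it shows that $D$ is trivial. For $L=2sP$, mix further with the map $K\to C_2\times F_4/\{\pm1\}$ which sends $r_0$ to the generator of $C_2$ and $B$ onto the second factor. This map kills $T_B$ and has kernel $2P$ on $Z$. Every non-trivial invariant subgroup of $sZ/2sP$ contains $sQ/2sP$, so Lemma~\ref{inter} again shows that $D$ is trivial.

\hd{(c) The case $s$ odd, $M=4$}. Let $\sigma_i\in B$ be the reflection interchanging $v_i$ and $v_i'$. The translation $se_i$ is $(x_{v_i}\sigma_i)^s=\varrho_i\sigma_i$, where $\varrho_i=x_{v_i}x_{v_i'}\cdots x_{v_i}$ has $s$ factors. If $L=sZ$, then $\sigma_i=\varrho_i$. The diagonals $\{0,e_1+e_2\}$ and $\{0,e_1-e_2\}$ agree modulo $2P$, so two distinct reflections of $B/M$ are identified. This gives (iii).

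Let $X_0$ be the subgroup of $K(L,4)$ generated by the four $x_v$ with $v\in Q/2P$. It commutes with the three similar groups for the other cosets of $Q$, because every class in $P/2P$ outside $Q$ contains a unit vector. Since $(s,s,s,s)\in L$, the product $\varrho_1\varrho_2\varrho_3\varrho_4$ is the inversion in the centre of the cross-polytope. So the element $\varrho\in X_0$ belonging to a diagonal $\{0,\alpha\}$ acts on $X_0$ by $x_v\mapsto x_{v+\alpha}$. Also $(x_0\varrho)^s=1$, since $2se_i\in L$. Hence the quotient of $X_0$ by its centre is an image of Coxeter's group
\begin{equation}\label{gsss}
G^{s,s,s}=\la\,x,y_3,y_4,y_5 : x^2=y_j^2=y_3y_4y_5=(xy_j)^s=1\,\ra .
\end{equation}
For $s=3$ this is $\Sigma_4$ with a $4$-cycle killed, so it is trivial. Then $x_0=x_\alpha$ and $2Z$ is killed, which gives (iv).

Let $s\ge5$ and $\theta=1+\sqrt{-2}$. By \cite[Theorem 1.4 and Table 1]{bhv}, the Lucas number $(\theta^s-\bar\theta^s)/(\theta-\bar\theta)$ has a primitive prime divisor $p$ for every odd $s\ge5$. Thus $p>3$, and $\theta/\bar\theta$ has order $s$ in $\overline{\mathbb{F}}_p$. Over this field let $y_3,y_4,y_5$ be the Pauli matrices, which are anticommuting $2\times2$ involutions with product $\sqrt{-1}$. Put $x=\pm(y_3+y_4+y_5)/\sqrt3$. Each $xy_j$ has eigenvalues $\pm\theta/\sqrt3$ and $\pm\bar\theta/\sqrt3$, so it has order $s$ for a suitable choice of sign. (Such projective representations of $G^{s,s,s}$ are used in \cite{fjs} to construct regular maps.)

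Let $S$ act on the fourth tensor power of $\overline{\mathbb{F}}_p^{\,2}$ by
\begin{equation}\label{wreath}
\begin{gathered}
c=[23],\qquad a_1=[12],\qquad a_2=[12]\,(x\otimes x\otimes1\otimes1),\\
a_j=[34]\,(1\otimes1\otimes y_j\otimes y_j)\quad(j=3,4,5),
\end{gathered}
\end{equation}
where $[ij]$ interchanges two factors. The $a_i$ commute. Each is conjugate to $[12]$ or $[34]$ by an operator on an outer factor, so $(ca_i)^3=1$.

We find that $t_j=1\otimes y_jx\otimes xy_j\otimes1$ has order $s$ for $j\ge3$. Also $z_2=-[12][34]$, so $t_2^2=1$, and likewise $t_1^2=1$. After conjugation by $y_3$ in the last factor, the image of $E_2$ contains all permutations of the factors, and $\pm1\otimes1\otimes y_j\otimes y_j$ for $j=4,5$. These generate a group which contains $-1$ and has order at least $2^7\cdot24=|E_2/2Q_2|$. So $E_2/2Q_2$ embeds. As $E_2$ contains all point reflections of $B$, Lemma~\ref{point} shows that $B/M$ embeds. Thus we have a finite quotient of $K(sQ,4)$ in which both toroid groups embed. The two mixes used in (b) finish the proof for $L=sQ$ and $L=2sP$. \epf

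\begin{THM}\label{thmfin}
When $\mathcal{K}_{\bs,(2,0,0,0)}$ exists, it is finite if and only if the first entry $s$ of $\bs$ is at most $5$.
\end{THM}

\pf The group is finite if and only if $X_0$ is. Since $X_0$ is generated by four involutions, Schur's theorem shows that it is finite as soon as its centre has finite index.

For $s=2$ or $4$ we have $\prod_i(x_{v_i}x_{v_i'})^2=1$. So each commutator of two generators of $X_0$ lies in the product of the other three groups, and is central in $X_0$. For $s=5$ we use (\ref{gsss}) and $G^{5,5,5}\simeq PSL_2(11)$ \cite{cox}.

For even $s\ge6$, the group $X_0$ maps onto the infinite Coxeter group of rank $4$ with all labels $s/2$. For odd $s\ge7$, the group $G^{s,s,s}$ is infinite \cite{ej}. The formulas (\ref{wreath}) also define a homomorphism $S\to G^{s,s,s}\wr\Sigma_4$ which kills the required lattices. Its image contains the elements $(1,y_jx,xy_j,1)$ and so is infinite. \epf

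\noindent\textbf{Remark}. To our knowledge, the finite examples with $\bs=(4,4,0,0)$, $(4,4,4,4)$, $(5,5,0,0)$ and $(5,5,5,5)$ are new.

\subsection{Infinite polytopes and the group $[3,4,3,3,3]$}

\begin{THM}\label{thminf}
{\rm(a)} The polytope $\mathcal{G}_{\bs}$ is infinite for $\bs=(s,0,0,0)$ with $s\ge5$, and for $\bs=(s,s,0,0)$ with $s\ge4$.

{\rm(b)} The polytope $\mathcal{H}_{\bs,\bt}$ is infinite if the Euclidean lengths $|\bs|$ and $|\bt|$ are at least $5$.

{\rm(c)} The polytope $\mathcal{K}_{\bs,\bt}$ is infinite if $|\bs|\ge7$ and $|\bt|\ge5$.
\end{THM}

\pf For large lattices we use the $2\pi$ theorem of Mosher and Sageev, in the form given by Fujiwara and Manning \cite[Theorem 2.7]{fm}. Suppose that a hyperbolic manifold of finite volume has disjoint toral cusps and no other ends, and that all closed geodesics on the boundary tori are longer than $2\pi$. The theorem says that coning off these tori gives a space with a complete locally CAT(0) metric. This space is an aspherical closed pseudomanifold, so its fundamental group is infinite.

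\hd{Large lattices}. The group $S$ acts on $\mathbb{H}^5$ through its root lattice $\Lambda$, whose basis $\alpha_c,\alpha_1,\ldots,\alpha_5$ consists of vectors of square $2$. The cusps are the images of the null vectors $\delta_m=2\alpha_c+\sum_{i\ne m}\alpha_i$. Since $\delta_m\cdot\Lambda=2\mathbb{Z}$, distinct cusps satisfy $\delta\cdot\delta'\le-2$. If they lie in one $S$-orbit, then $\delta'=\delta+2v$ with $v\in\Lambda$, and so $\delta\cdot\delta'=-2v\cdot v\le-4$.

Choose the invariant family of horoballs whose mutual distances are $\log(-\delta\cdot\delta'/2)$. Those at $\delta_3,\delta_4,\delta_5$ touch in pairs. Hence, on the horosphere at $\delta_5$, two special vertices of the fundamental simplex of $E_5$ are at distance $1$. So the shortest vectors of each $P_m$ have length $1$. The shortest vectors of our lattices then have length $|\bs|$ for $G$; lengths $\sqrt2|\bs|$ and $|\bt|$ for $H$; and lengths $|\bs|$ and $\sqrt2|\bt|$ for $K$.

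For $H$ we may also expand the horoballs in the orbit of $\delta_5$ by a distance $\log\mu$, where $1\le\mu\le\sqrt2$, and shrink the others by the same distance. The lengths become $\sqrt2|\bs|/\mu$ and $\mu|\bt|$. In (b) take $\mu=\max(1,6.3/|\bt|)$. Unless $L=M=25$ we have $\sqrt2|\bs||\bt|\ge40$, and both lengths exceed $2\pi$.

Let $\Delta$ be the kernel of the map from $W$ onto the group of a finite polytope with the given facets and vertex-figures. Such a polytope is provided by Theorem~\ref{thmH}, by Theorem~\ref{thmK}, or, for $G(s^2)$, by \cite[\S7.2]{ms}. By the intersection condition every finite standard subgroup of $W$ embeds in $W/\Delta$, so $\Delta$ is torsion-free. Its cusp groups are the conjugates of $L$ and $M$. Coning off the cusps of $\mathbb{H}^5/\Delta$ gives a space whose fundamental group is the image of $\Delta$ in $W(L,M)$.

This proves (c), proves (b) except for $H(25,25)$, and shows that $G(s^2)$ is infinite for $s\ge7$. Now $G(2s^2)$ maps onto $G(s^2)$, and $H(25,25)$ maps onto a subgroup of finite index in $G(25)$. So three groups remain. For the first two we use Lemma~\ref{rep} with $R=\mathbb{F}_2$. If $S$ has finite image on $V$, then the $p_{ij}$ generate a finite ring, since they are restrictions of the $N_cN_iN_j$.

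\hd{The group $G(32)$}. Let $U$ have basis $u_k$, $k\in\mathbb{Z}$. Number the pairs $12,34,15,23,45$ cyclically modulo $5$. Let the operator of the $j$th pair send $u_k$ to $u_{k+1}$ if $k\equiv j$, and to $0$ otherwise. Put the other $p_{ij}$ equal to $0$. Consecutive pairs are disjoint, so (\ref{pp}) holds. Any three consecutive pairs cover $\{1,\ldots,5\}$, so $f_4(g_m)=g_m^3=0$. Thus every $4Q_m$ acts trivially. The sum of the $p_{ij}$ is a shift of infinite order, so $G(32)$ is infinite.

\hd{The group $G(36)$}. This contains $H(18,36)$, which by duality is isomorphic to $H(36,18)$. So we need an infinite image of $S$ which kills $3Q_5$, and $6Q_m$ for $m\le4$. Take the first module $U$ in the proof of Theorem~\ref{pairs}, but over $\mathbb{F}_2$ and with every $Y_m=1$. Tensor it with the group algebra of an infinite dihedral group generated by involutions $\beta_1,\beta_2$. Use the operators $p_{15}\otimes\beta_1$, $p_{25}\otimes\beta_2$, and $p_{ij}\otimes1$ for the other pairs.

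By (\ref{cut}), for each $m$ the $v_{ij}$ with $i,j\ne m$ form a basis of $U$. In this basis $g_m^2$ is diagonal with entries among $1,\beta_1,\beta_2$, and $g_5^2=1$. As $f_3=Y^2+1$ and $f_6=Y(Y^4+1)$, the required lattices act trivially. The product of the operators for $34,15,34,25$ sends $v_{34}\otimes y$ to $v_{34}\otimes\beta_1\beta_2y$. So the image is infinite.

\hd{The group $G(25)$}. Here we count crossings of mirrors with signs, in the spirit of Millson \cite{mil}. The form on $\Lambda/5\Lambda$ is non-degenerate. Let $\Omega$ be the set of linear maps $\ell:\Lambda\to\mathbb{F}_5$ of square $1$ in the dual form. In terms of the values $(\ell_c;\ell_1,\ldots,\ell_5)$ on the basis, this means that
\[ \textstyle\sum\ell_i^2-\left(2\ell_c+\sum\ell_i\right)^2=2. \]
Define $\chi:\mathbb{F}_5\to\mathbb{Z}$ by $\chi(\pm2)=\pm1$ and $\chi(0)=\chi(\pm1)=0$. For $w\in G$, let $\eta_\ell(w)$ be the sum of $\chi(\ell(\alpha))$ over the positive roots $\alpha$ of $S$ for which $w^{-1}\alpha$ is negative. Since $\chi$ is odd, $\eta_\ell(ww')=\eta_\ell(w)+\eta_{\ell\circ w}(w')$. Thus $G$ acts on $\Omega\times\mathbb{Z}$ by
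\[ (\ell,k)\,w=(\ell\circ w,\;k+\eta_\ell(w)). \]

We claim that $5P_5$ acts trivially. Every $w\in P_5$ satisfies $(w-1)^3=0$ on $\Lambda$, so $5P_5$ fixes each $\ell$. Therefore $\eta_\ell$ is a homomorphism on $5P_5$, and it is enough to evaluate it on $5Q_5$. For $\lambda\in Q$, the value on the translation by $5\lambda$ is
\[ \pm\frac12\sum_{\alpha}(\lambda\cdot\alpha)\sum_{j=0}^4\chi\left(\ell(\alpha)+j\,\ell(\delta_5)\right), \]
where $\alpha$ runs over the roots of $Q$. If $\ell(\delta_5)\ne0$, the inner sums vanish.

If $\ell(\delta_5)=0$, then $\ell$ is given on $Q$ by a vector $l\in\mathbb{F}_5^4$ of square $1$. Up to order and signs, $l$ is $(1,0,0,0)$, $(2,1,1,0)$ or $(2,2,2,2)$. The $i$th coordinate of $\sum_\alpha\chi(\ell(\alpha))\alpha$ is $\sum_{j\ne i}\psi(l_i,l_j)$, where $\psi(a,b)=\chi(a+b)+\chi(a-b)$. We have
\begin{gather*}
\psi(0,b)=\psi(1,0)=\psi(2,2)=0,\qquad \psi(1,1)=1,\\
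\psi(1,2)=\psi(2,1)=-1,\qquad\psi(2,0)=2 .
\end{gather*}
So every coordinate vanishes in all three cases, and the claim follows.

Hence $G(25)$ acts on $\Omega\times\mathbb{Z}$. A generator of $S$ negates its own coordinate of $\ell$, adds the old value to the neighbouring coordinates, and adds $\chi$ of that value to $k$. Starting from $(-1;-1,2,2,2,2)\in\Omega$, apply the following words in turn, reading from the left.

\begin{center}
\begin{tabular}{l|l|r}
Word & New value of $\ell$ & Change in $k$\\ \hline\hline
$c\,a_1a_4a_5$ & $(1;2,1,1,-1,-1)$ & $-1$\\
$c\,a_1a_2a_3$ & $(1;2,-2,-2,0,0)$ & $1$\\
$c\,a_1a_4a_5$ & $(-1;2,-1,-1,-1,-1)$ & $-1$\\
$c\,a_1a_2a_3a_4a_5$ & $(-1;-1,2,2,2,2)$ & $-4$
\end{tabular}
\end{center}

\noindent Their product restores $\ell$ and lowers $k$ by $5$. It therefore has infinite order in $G(25)$. \epf

\noindent\textbf{Remarks}. Together with the theorem of Monson and Schulte, Theorems~\ref{thmH} and \ref{thmK} complete the existence part of the classification in rank $6$. The finiteness part remains incomplete. Since $G(4)$, $G(8)$ and $G(9)$ are finite \cite[12C]{arp}, the conjecture for the type $\{3,4,3,3,3\}$ is now equivalent to the assertion that the two groups $G(16)$ and $G(18)$ are infinite. For the other two types, our results leave open some infinite families in which one of the two toroids is small.

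\begin{thebibliography}{99}

\bibitem{bhv} Yu.~Bilu, G.~Hanrot and P.~M.~Voutier, Existence of primitive divisors of Lucas and Lehmer numbers, \emph{J. Reine Angew. Math.} 539 (2001), 75--122.

\bibitem{cox} H.~S.~M.~Coxeter, The abstract groups $G^{m,n,p}$, \emph{Trans. Amer. Math. Soc.} 45 (1939), 73--150.

\bibitem{ej} M.~Edjvet and A.~Juh\'asz, The groups $G^{m,n,p}$, \emph{J. Algebra} 319 (2008), 248--266.

\bibitem{fan} C.~K.~Fan, Structure of a Hecke algebra quotient, \emph{J. Amer. Math. Soc.} 10 (1997), 139--167.

\bibitem{fjs} J.~Fraser, O.~Jeans and J.~\v{S}ir\'a\v{n}, Regular self-dual and self-Petrie-dual maps of arbitrary valency, arXiv:1807.11692.

\bibitem{fm} K.~Fujiwara and J.~F.~Manning, CAT(0) and CAT($-1$) fillings of hyperbolic manifolds, \emph{J. Differential Geom.} 85 (2010), 229--269.

\bibitem{arp} P.~McMullen and E.~Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

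\bibitem{mil} J.~J.~Millson, On the first Betti number of a constant negatively curved manifold, \emph{Ann. of Math.} 104 (1976), 235--247.

\bibitem{ms} B.~Monson and E.~Schulte, Locally toroidal polytopes and modular linear groups, arXiv:0805.3479.

\bibitem{pas} D.~V.~Pasechnik, Locally toroidal polytopes of rank 6 and sporadic groups, \emph{Adv. Math.} 312 (2017), 459--472.

\bibitem{sw} E.~Schulte and A.~I.~Weiss, Problems on polytopes, their groups, and realizations, \emph{Period. Math. Hungar.} 53 (2006), 231--255.

\end{thebibliography}

\end{document}
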